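# Scale Fragility of All Finite-Order Linear Consensus Protocols

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider consensus in directed networks of integrators of order $n\ge2$ under localized relative feedback. The standard algorithm is known to lose stability as such networks grow. Protocols with communication remove this scale fragility when the agents are known exactly. We show that no such remedy survives uncertainty in the agents' masses. For every linear time-invariant protocol of finite order, with any fixed number of communication hops, a mass variation of relative size $O(N^{-1/2})$ prevents consensus on a directed ring of $N$ agents. The exponent $1/2$ is optimal. It follows that a single-input linear agent admits a robustly scalable protocol if and only if it is neutrally stable. In look-ahead platoons, the same mechanism causes exponential disturbance amplification. We then identify what restores scalability. A fixed linear protocol of infinite order tolerates any input uncertainty of gain less than one on every directed graph with a spanning tree. With finite order, the best margin on a graph family closed under taking subgraphs is one if its directed cycles have bounded length, and zero otherwise.

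## 1. Introduction

Consensus protocols coordinate a network using only differences between neighboring states. They suit large systems, such as vehicle formations, because they are modular: one controller is designed and then copied to each agent that joins. A basic question is whether such a design remains stable as the network grows.

For integrators of order $n\ge 2$, Tegling, Bamieh and Sandberg (2023) showed that the standard algorithm does not. For $n\ge3$ it fails whenever the algebraic connectivity tends to zero. For $n=2$ it fails on families such as directed rings, see also Cantos et al. (2016) and Stüdli et al. (2017). They called this a *scale fragility*.

Those results concern one algorithm, and other designs avoid them by letting controllers communicate. The *serial consensus* of Hansson and Tegling (2023) is stable for every $n$ on every directed graph with a spanning tree. For $n=2$ it also has size-independent transient bounds (Hansson and Tegling, 2024). The *scale-free collaborative protocols* of Liu et al. (2022) cover all stabilizable and detectable linear agents without exponentially growing modes. Scale fragility thus appears to be a defect that a better design removes.

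On directed graphs, however, these guarantees assume exact agent models. The robustness theorems of Hansson and Tegling (2023) require a symmetric Laplacian. The scale-free design for heterogeneous networks of Nojavanzadeh et al. (2020) requires each agent to know its own model and to measure its own state or output. This leaves open whether *any* fixed linear protocol can coordinate arbitrarily large directed networks of vehicles whose masses are known only to within, say, one percent.

This paper shows that no protocol of finite order can. The results are as follows.

- Every such protocol fails on the directed ring of size $N$ under a mass variation of size $O(N^{-1/2})$ (Theorem 3.1). The exponent cannot be improved (Proposition 3.6).
- A single-input agent admits a robustly scalable protocol exactly when it is neutrally stable, and then no communication is needed (Theorem 3.7).
- In a look-ahead platoon, every such protocol amplifies disturbances exponentially in $N$ for some arbitrarily small mass variation (Theorem 4.1).
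- Averaging serial consensus over a continuum of gains achieves the best possible margin on all directed graphs (Theorem 5.3). On families closed under taking subgraphs, finite order suffices exactly when directed cycles have bounded length (Theorem 5.4).

Unbounded disturbance amplification in platoons is well known (Seiler et al., 2004; Farnam and Sarlette, 2018). Theorem 4.1 differs in that it gives exponential growth for every controller, including those whose nominal growth is polynomial. Barkai and Morărescu (2026) describe another fragility, in which transmission delays alter the agreement trajectory of a given network. Adaptive protocols can handle unknown masses on directed graphs (Mei et al., 2016), and our results explain why a fixed linear controller cannot replace them.

The instability is a spatial form of Krein's parametric resonance between modes of opposite signature (Yakubovich and Starzhinskii, 1975). The main work is to show that every protocol has such modes, and that its remaining dynamics cannot suppress the resonance.

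Section 2 introduces the model. Section 3 proves the main result and Section 4 treats platoons. Section 5 shows how to retrieve scalability, and Section 6 concludes with a discussion.

## 2. Problem setup

### 2.1 Network model and definitions

Consider a directed graph with $N$ nodes and weights $w_{ij}\ge0$, where $(i,j)$ is an edge if $w_{ij}>0$. Its Laplacian is given by $(Lx)_i=\sum_jw_{ij}(x_i-x_j)$. The graph has a *connected spanning tree* if some node can be reached from all others. Zero is then a simple eigenvalue of $L$, and the other eigenvalues lie in the open right half plane (RHP).

For fixed $a>b\ge0$, the *directed ring* $\mathcal R_N$ has the Laplacian
$$(Lx)_i=a(x_i-x_{i-1})+b(x_i-x_{i+1}),\qquad i\in\mathbb Z_N .$$
This includes bidirectional rings with an arbitrarily small asymmetry. The case $a=1$, $b=0$ is the *one-way ring*. A constant factor in $L$ can be absorbed into the protocol, so we take $a-b=1$.

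Let $\mathbf j=\sqrt{-1}$. The Fourier vectors $\varphi_k=N^{-1/2}(e^{2\pi\mathbf jki/N})_i$ are eigenvectors of $L$ with eigenvalues $\lambda(2\pi k/N)$, where
$$\lambda(\theta)=(a+b)(1-\cos\theta)+\mathbf j\sin\theta .\tag{1}$$
This curve is an ellipse $\Gamma$, whose interior we denote by $E$.

Throughout, $\|\cdot\|$ is the Euclidean or spectral norm and $\|\cdot\|_F$ is the Frobenius norm. The letter $C$ denotes constants independent of $N$.

### 2.2 Agents and protocols

Each agent has a scalar input and obeys
$$\dot\xi_i=A\xi_i+m_i^{-1}Bu_i ,\tag{2}$$
with $(A,B)$ stabilizable. We call $m_i>0$ its *mass*, and write $M=\mathrm{diag}\{m_i\}$ and $\Delta=M-I$. The main example is the $n^{\text{th}}$ order integrator $m_ix_i^{(n)}=u_i$.

A *protocol* is a controller of the form
$$\dot\eta=A_K(L)\eta+B_K(L)\xi,\qquad u=C_K(L)\eta+D_K(L)\xi .\tag{3}$$
Here $A_K(\lambda)=\sum_k\lambda^kA_{K,k}$ is a real matrix polynomial, $A_K(L)=\sum_kL^k\otimes A_{K,k}$, and likewise for $B_K,C_K,D_K$. The feedback is *relative*, meaning $B_K(0)=0$ and $D_K(0)=0$. The design is *modular*, meaning that the four polynomials do not depend on the graph. Their degrees, and the dimension of the local state $\eta_i$, are finite but arbitrary.

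On the one-way ring, $I-L$ is the shift. There, (3) describes *every* linear time-invariant controller of finite order that is the same at all agents and reads the relative states and controller states of finitely many predecessors.

The class contains the standard algorithm and the scale-free collaborative protocols. It also contains serial consensus on a single graph, which for $n=2$ reads
$$u=-(1+c)L\dot x-cL^2x,\qquad c>0 .\tag{4}$$

### 2.3 Conditions for consensus and robust scalable stability

The network *achieves consensus* if $\xi_i-\xi_j\to0$ for all $i,j$ and all initial states. Nothing is required of the controller states.

**Definition 2.1 (Robust scalable stability).** A protocol has *margin* $\epsilon$ in a graph family if it achieves consensus over every member with a connected spanning tree, for all masses with $|m_i^{-1}-1|\le\epsilon$. It is *robustly scalably stable* if it has a positive margin.

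Let $P(s)=(sI-A)^{-1}B$. Since $(sI-A)P=B$, this vector has no zeros. By stabilizability, an eigenvalue of $A$ in the closed RHP with algebraic multiplicity $n$ is a pole of $P$ of order $n$. Define the loop transfer function and the sensitivity by
$$\ell(s,\lambda)=-\big[D_K(\lambda)+C_K(\lambda)(sI-A_K(\lambda))^{-1}B_K(\lambda)\big]P(s),\qquad S=\frac1{1+\ell}=\frac p\chi ,$$
where $p$ and $\chi$ are coprime polynomials in $(s,\lambda)$.

The function $\ell$ is strictly proper in $s$ and has a denominator that is monic in $s$. We may therefore take $p$ and $\chi$ monic in $s$ and of equal degree in $s$. Relative feedback gives $\ell(s,0)=0$, so
$$\chi(s,0)=p(s,0).\tag{5}$$
We write $\chi_\delta=\chi+\delta p$.

Now replace $u_i$ in (2) by $u_i+f_i$, where $f$ is a disturbance. The transfer matrix from $f$ to $\xi$ is $V\otimes P$, where
$$V(s)=(M+\ell(s,L))^{-1},\qquad I-\Delta V(s)=(I+\Delta S(s,L))^{-1}.\tag{6}$$
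Let $\Pi=I-\mathbf 1\mathbf 1^T/N$. Impulse responses from $f$ are free responses. Hence consensus implies that $(\Pi V)\otimes P$ has no poles in the closed RHP. A pole in the open RHP gives a solution whose disagreement grows exponentially.

## 3. Scale fragility in directed rings

### 3.1 Main result

**Theorem 3.1.** *Let $A$ have an eigenvalue $s_0$ on the imaginary axis with algebraic multiplicity $n\ge2$, and consider any protocol (3). Suppose there is $\delta_0\in(0,1)$ such that, for infinitely many $N$, the protocol achieves consensus over $\mathcal R_N$ whenever all agents have one common mass in $[1-\delta_0,1+\delta_0]$.*

*Then there is a constant $C$ with the following property. For every sufficiently large $N$ there is an integer $q$ such that the masses*
$$m_i=1+\frac C{\sqrt N}\cos\frac{2\pi qi}N\tag{7}$$
*give a solution over $\mathcal R_N$ with exponentially growing disagreement.*

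*In particular, no protocol (3) is robustly scalably stable in a family that contains infinitely many of the rings $\mathcal R_N$.*

For example, (4) achieves consensus on every graph with a connected spanning tree for any common mass $m\le(1+c)^2/(4c)$. For $c\ne1$, the theorem shows that mixing masses from this stable range destabilizes large rings.

The idea of the proof is as follows. At long wavelengths, a stabilizing protocol supports finitely many traveling waves, each corresponding to a pole of $S$. The multiple eigenvalue $s_0$ forces the residues at these poles to sum to zero, so both signs occur. A periodic mass variation couples two waves of opposite sign, and they grow together.

### 3.2 Proof of the main result

We first extract two algebraic properties from the hypothesis.

**Lemma 3.2.** *Let $s_0$ be an eigenvalue of $A$ in the closed RHP with multiplicity $n\ge1$. Suppose the protocol achieves consensus for common masses as in Theorem 3.1. Then:*

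- **(P1)** *$(s-s_0)^n$ divides $p$.*
- **(P2)** *$\chi_\delta(s,\lambda)\ne0$ whenever $\mathrm{Re}\,s>0$, $\lambda\in\bar E$ and $|\delta|\le\delta_0$.*

*Proof.* Let $M=(1+\delta)I$, and let $\lambda\neq0$ be an eigenvalue of one of the rings in the hypothesis. On its Fourier vector, $\Pi V$ acts as $p/\chi_\delta$. Hence $P\,p(\cdot,\lambda)/\chi_\delta(\cdot,\lambda)$ has no poles in the closed RHP.

By coprimality, $p(\cdot,\lambda)$ and $\chi_\delta(\cdot,\lambda)$ share a root for only finitely many $\lambda$. So for a dense set of $\lambda\in\Gamma$, the polynomial $\chi_\delta(\cdot,\lambda)$ is Hurwitz and $p(\cdot,\lambda)$ vanishes to order at least $n$ at $s_0$. This proves (P1).

The largest real part of a root of $\chi_\delta(\cdot,\lambda)$ is continuous in $\lambda$. It equals the logarithm of the spectral radius of the exponential of the companion matrix. By Vesentini's theorem, the logarithm of the spectral radius of a holomorphic matrix function is subharmonic (Ransford, 1995, Theorem 6.4.2). This function is nonpositive on $\Gamma$, hence on $\bar E$. ∎

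For the next three lemmas we assume only that $\mathrm{Re}\,s_0=0$, that $n\ge2$, and that (P1) and (P2) hold.

By (P1) and coprimality, $\chi_\delta(s_0,\cdot)=\chi(s_0,\cdot)$ is not identically zero. Let $\mathcal Z$ be its finite set of zeros on $\Gamma$. By (5), $0\in\mathcal Z$.

Fix $\lambda_0\in\mathcal Z$ and let $r$ be its multiplicity. Let $\nu\in\mathbb C$ be the inward unit normal to $\Gamma$ at $\lambda_0$, and use the local coordinates
$$s=s_0+\sigma,\qquad\lambda=\lambda_0+\nu\mu .$$
Then $\mathrm{Re}\,\mu\ge0$ on $\bar E$, and $E$ contains a tangent disk $\{\mathrm{Re}\,\mu>\kappa|\mu|^2\}$. At $\lambda_0=0$ we have $\mu=\lambda$.

The next lemma is an instance of the local theory of stable polynomials (Bickel et al., 2021). We include a direct proof.

**Lemma 3.3.** *For each $|\delta|\le\delta_0$ there are numbers $\alpha_k(\delta)>0$ such that, near $(\sigma,\mu)=(0,0)$,*
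$$\chi_\delta=U_\delta(\sigma,\mu)\prod_{k=1}^r\big(\mu+\alpha_k(\delta)\sigma+O(|\sigma|^2)\big).\tag{8}$$
*Here $U_\delta$ is analytic, and $U_\delta(0,0)$ is nonzero and independent of $\delta$.*

*Proof.* By the theorems of Weierstrass and Puiseux, $\chi_\delta=U_\delta\prod_k(\mu-\mu_k(\sigma))$. Each $\mu_k$ is a convergent series in some $\sigma^{1/Q}$ and vanishes at $0$. Setting $\sigma=0$ shows that $U_\delta(0,0)$ does not depend on $\delta$. No $\mu_k$ is identically zero, because $\chi_\delta$ has a constant leading coefficient in $s$. By (P2) and continuity, $\mu_k(\sigma)$ avoids the tangent disk for small $\sigma$ with $\mathrm{Re}\,\sigma\ge0$.

Multiplying $\sigma^{1/Q}$ by a $Q$th root of unity gives another root, which we call a conjugate. Conjugates have the same coefficients at integer exponents. At a non-integer exponent, their coefficients sum to zero.

Let $-\alpha\sigma^e$ be the leading term of a root. Avoiding the disk requires $\mathrm{Re}(\alpha\sigma^e)\ge0$ throughout the RHP. If $e$ were not an integer, summing over conjugates would give $\mathrm{Re}(\alpha\sigma^e)\equiv0$, which is impossible. So $e$ is an integer, and the inequality forces $e=1$ and $\alpha>0$.

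Suppose the next term is $\beta\sigma^e$ with $\beta\neq0$ and $1<e<2$. For $\sigma=\pm\mathbf j\omega$ with $\omega>0$ small, the leading term is imaginary and $|\mu_k|^2=O(\omega^2)$. Avoiding the disk then requires $\mathrm{Re}(\beta(\pm\mathbf j)^e)\le0$. Summing over conjugates gives equality for both signs. This is impossible, since the two arguments differ by $e\pi\notin\pi\mathbb Z$. ∎

By (8), neither $\chi$ nor $p=(\chi_{\delta_0}-\chi)/\delta_0$ has terms of degree below $r$ in $(\sigma,\mu)$. Let $\chi^\circ$ and $p^\circ$ be their homogeneous parts of degree $r$, and define
$$h(v)=\frac{p^\circ(1,v)}{\chi^\circ(1,v)} .$$

**Lemma 3.4.** *The function $h$ is real and strictly proper. Its poles are simple and lie among the points $-\alpha_k(0)$.*

*Let $\mathrm{Re}\,\sigma>0$, let $\vartheta=|\sigma|^2/\mathrm{Re}\,\sigma$ be sufficiently small, and let $\lambda\in\Gamma$ be sufficiently close to $\lambda_0$. Then*
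$$|S-h(\mu/\sigma)|\le C\big(1+|h(\mu/\sigma)|\big)(\vartheta+|\mu|),\tag{9}$$
$$|S|\le C\sum_{k=1}^r\frac{|\sigma|}{|\mu+\alpha_k(0)\sigma|}.\tag{10}$$
*If $\lambda_0=0$, then $h$ has residues of both signs.*

*Proof.* Comparing lowest-order parts in (8) gives
$$1+\delta h(v)=\prod_{k=1}^r\frac{v+\alpha_k(\delta)}{v+\alpha_k(0)} .$$
Thus $h$ is real and strictly proper, with poles among the $-\alpha_k(0)$. Moreover, if $h\not\equiv0$, then $1/h$ takes small nonzero real values only at real points. Near a multiple real zero, a real analytic function takes such values at non-real points. The poles of $h$ are therefore simple.

Since $\mathrm{Re}\,\mu\ge0$, we have $|\mu+\alpha\sigma|\ge\alpha\,\mathrm{Re}\,\sigma$ for $\alpha>0$. Each factor in (8) thus equals $(\mu+\alpha_k(\delta)\sigma)(1+O(\vartheta))$. Dividing (8) for $\delta=\delta_0$ by (8) for $\delta=0$, and using $|\sigma|\le\vartheta$, gives
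$$1+\delta_0S=\big(1+\delta_0h(\mu/\sigma)\big)\big(1+O(\vartheta+|\mu|)\big).$$
This is (9).

Fix a large constant $C_0$. For $|\mu|\le C_0|\sigma|$, the right side of (10) is bounded below, and (10) follows from (9) and partial fractions. For $|\mu|\ge C_0|\sigma|$, (8) gives $|\chi|\ge|\mu|^r/C$. Also $|p|\le C|\sigma||\mu|^{r-1}$, since $\sigma$ divides $p$. So $|S|\le C|\sigma|/|\mu|$, which again gives (10).

Finally, let $\lambda_0=0$. By (5), $h(0)=1$, so $h$ has a pole. By (P1), $\sigma^n$ divides $p^\circ$, so $h(v)=O(v^{-2})$ at infinity. The residues are therefore nonzero real numbers with sum zero. ∎

We can now construct the resonance.

**Lemma 3.5.** *There is a constant $C$ such that, for every sufficiently large $N$ and some integer $q$, the masses (7) on $\mathcal R_N$ give $\det(I+\Delta S(s,L))$ a zero with $\mathrm{Re}\,s>0$.*

*Proof.* Suppose not. Then there is a sequence of pairs $(N,\epsilon)$ with
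$$\epsilon\to0,\qquad N\epsilon^2\to\infty,$$
along which the masses $m_i=1+2\epsilon\cos(2\pi qi/N)$ give no such zero for any $q$. All limits below are taken along subsequences of it.

*Step 1: choice of waves.* Let $h$ be the function belonging to $\lambda_0=0$. Among all pairs of its poles with residues of opposite sign, choose one at maximal distance $D$. Extend this pair to a maximal arithmetic progression of poles with step $D$. Denote the progression by $-\alpha_1,\dots,-\alpha_d$, where $\alpha_l=\alpha_1+(l-1)D$, and denote the residues by $\beta_1,\dots,\beta_d$. Then $-\alpha_0$ and $-\alpha_{d+1}$ are not poles.

Poles at distance $2D$ or more have residues of equal sign. If $d\ge4$, this would give all $\beta_l$ the same sign. So $d\in\{2,3\}$, and the signs alternate.

Let $J$ be the $d\times d$ matrix with entries $J_{l,l\pm1}=\mathbf j\beta_l/\alpha_l$ and zeros elsewhere. It has the positive eigenvalue
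$$\Big(-\sum_{l=1}^{d-1}\frac{\beta_l\beta_{l+1}}{\alpha_l\alpha_{l+1}}\Big)^{1/2}.$$
Fix $\Omega$ so large that $\Omega J-\mathbf j\,\mathrm{diag}\{\phi_l/\alpha_l\}$ has an eigenvalue in the open RHP for all $\phi\in[-4\pi,4\pi]^d$.

Put $\omega=\Omega/\epsilon$. Let $q$ and $k_1$ be the integers nearest to $D\omega/2\pi$ and $\alpha_1\omega/2\pi$, and set $k_l=k_1+(l-1)q$ for $0\le l\le d+1$. Then $|2\pi k_l-\alpha_l\omega|\le4\pi$, and we may assume that $2\pi k_l-\alpha_l\omega\to\phi_l$. Since $q\to\infty$ and $q/N\to0$, the $k_l$ are eventually distinct modulo $N$.

For $\mathrm{Re}\,z>0$, define
$$\sigma=\frac{z-\mathbf j\omega}N,\qquad X_N(z)=S(s_0+\sigma,L)\,\Delta .$$
By (P2), $X_N$ is holomorphic in the RHP. By assumption, $\det(I+X_N)$ has no zeros there. Also, $\vartheta=O(1/(N\epsilon^2))\to0$ locally uniformly in $z$, so Lemma 3.4 applies.

*Step 2: uniform invertibility.* The matrix $S(s_0+\sigma,L)$ is circulant, with eigenvalues $S(s_0+\sigma,\lambda(2\pi k/N))$. Outside fixed neighborhoods of $\mathcal Z$, these are $O(|\sigma|)$ by (P1).

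Near a point of $\mathcal Z$ we use (10). There, the numbers $N\,\mathrm{Im}\,\mu$ belonging to different $k$ are separated by a positive constant, and
$$N|\mu+\alpha\sigma|\ge\max\big\{\alpha\,\mathrm{Re}\,z,\ |N\,\mathrm{Im}\,\mu+\alpha\,\mathrm{Im}\,z-\alpha\omega|\big\}.$$
The sum over $k$ of $(N|\mu+\alpha\sigma|)^{-2}$ is thus bounded, locally uniformly in $z$. Since $\|\Delta\|\le2\epsilon$ and $\epsilon N|\sigma|\to\Omega$, we obtain
$$\|X_N(z)\|_F=O(1)\ \text{ locally uniformly},\qquad \limsup\|X_N(z)\|\le\frac{C\,\Omega}{\mathrm{Re}\,z},\tag{11}$$
with $C$ independent of $z$. Moreover, $\mathrm{tr}\,X_N=0$, because a circulant has constant diagonal and $\mathrm{tr}\,\Delta=0$.

We need two standard inequalities of Carleman type. Let $\mathrm{tr}\,X=0$, and let $t_1\le\dots\le t_N$ be the singular values of $I+X$. Then $\sum_i(t_i^2-1)=\|X\|_F^2$, and $t^2\le e^{t^2-1}$ gives
$$|\det(I+X)|\le\min\{1,\sqrt e\,t_1\}\,e^{\|X\|_F^2/2}.\tag{12}$$
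If also $\|X\|\le1/2$, apply $|\log(1+x)-x|\le|x|^2$ to the eigenvalues of $X$. Their squared moduli sum to at most $\|X\|_F^2$, so
$$|\det(I+X)|\ge e^{-\|X\|_F^2}.\tag{13}$$

By (11), (12) and Montel's theorem, we may assume that $\det(I+X_N)$ converges locally uniformly. By (11) and (13), the limit is nonzero at large real $z$. By Hurwitz's theorem, it has no zeros in the RHP. Using (12) again, we conclude that *for each fixed $z$ in the RHP, the smallest singular value of $I+X_N(z)$ stays bounded away from zero.*

*Step 3: an approximate null vector.* Let $S_l=S(s_0+\sigma,\lambda(2\pi k_l/N))$. Since $k_l^2/N\to0$, (1) gives $N\lambda(2\pi k_l/N)=2\pi\mathbf jk_l+o(1)$. At this eigenvalue,
$$\frac\mu\sigma+\alpha_l=\frac{\alpha_lz+\mathbf j\phi_l+o(1)}{z-\mathbf j\omega}.$$
Hence, by (9),
$$\epsilon S_l\to\frac{-\mathbf j\Omega\beta_l}{\alpha_lz+\mathbf j\phi_l}\quad(1\le l\le d),\qquad \epsilon S_0\to0,\qquad\epsilon S_{d+1}\to0 .\tag{14}$$

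By the choice of $\Omega$, there are $z$ in the open RHP and $(y_1,\dots,y_d)\ne0$ such that
$$(\alpha_lz+\mathbf j\phi_l)\,y_l=\mathbf j\Omega\beta_l\,(y_{l-1}+y_{l+1}),\qquad1\le l\le d,\tag{15}$$
where $y_l=0$ for all other $l$. Let $y=\sum_ly_l\varphi_{k_l}$. Since $\Delta\varphi_k=\epsilon(\varphi_{k-q}+\varphi_{k+q})$,
$$(I+X_N(z))\,y=\sum_{l=0}^{d+1}\big[y_l+\epsilon S_l(y_{l-1}+y_{l+1})\big]\varphi_{k_l}.$$
This tends to zero by (14) and (15), while $\|y\|$ is a positive constant. That contradicts Step 2. ∎

*Proof of Theorem 3.1.* By Lemmas 3.2 and 3.5 and by (6), $V$ has a pole in the open RHP. It remains to see that this pole affects the disagreement.

On a ring, $\mathbf 1^T\ell(s,L)=0$, so $\mathbf 1^TMV=\mathbf 1^T$. Therefore
$$V=\Pi V+\frac{\mathbf 1\,(\mathbf 1^T-\mathbf 1^TM\,\Pi V)}{\mathbf 1^TM\mathbf 1},$$
and every pole of $V$ is a pole of $\Pi V$. Since $P$ has no zeros, it is also a pole of $(\Pi V)\otimes P$. ∎

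**Remark 1.** The result extends to Cartesian products of $\mathcal R_N$ with other graphs, such as directed tori. Let the masses depend only on the ring coordinate. The states that are constant along the other factor then form an invariant subspace with the dynamics of the ring.

### 3.3 Sharpness of the exponent

**Proposition 3.6.** *There is $c>1$ for which serial consensus (4) has the following property. For every $\tau>1/2$ there are infinitely many $N$ such that consensus is achieved over the one-way ring for all masses with $|m_i-1|\le N^{-\tau}$.*

*Proof.* Let $c_1=1$ and $c_2=c>1$. Suppose consensus fails for some masses with $\|\Delta\|\le\epsilon$, where $\epsilon$ is small. We show that $c$ must then be close to a fraction with a small denominator.

Use the state $(Lx,\dot x)\in\mathbf 1^\perp\times\mathbb R^N$. For any masses, the equilibria are the multiples of $(0,\mathbf 1)$, and $\mathbf 1^TM\dot x$ is conserved. So zero is a simple eigenvalue. For $M=I$, all other eigenvalues lie in the open left half plane. After shrinking $\Delta$, we may therefore assume that there is an eigenvalue $s=\mathbf j\omega\ne0$.

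Put $R_l=s(sI+c_lL)^{-1}$. There is then $x\ne0$ with
$$x=R_1R_2\,y=\frac{c_1R_1-c_2R_2}{c_1-c_2}\,y,\qquad y=-\Delta x .$$
The eigenvalues of the one-way ring satisfy $\mathrm{Re}\,\lambda=|\lambda|^2/2$. On each Fourier vector this gives $c_l\,\mathrm{Im}\,R_l=\frac\omega2|1-R_l|^2$. Since $y^*x$ is real, it follows that $\|(I-R_1)y\|=\|(I-R_2)y\|$. Together with $\|R_l\|\ge1$, this yields
$$\|x\|\le C\min_l\|R_l\|\,\|y\|\le C\epsilon\min_l\|R_l\|\,\|x\| .$$

For each $l=1,2$ there is thus $|k_l|\le N/2$ with $c_l\lambda(2\pi k_l/N)=-\mathbf j\omega(1+O(\epsilon))$. These two eigenvalues are nonzero and satisfy $|\lambda|^2/2=\mathrm{Re}\,\lambda=O(\epsilon|\lambda|)$, so they are $O(\epsilon)$. They therefore equal $(2\pi\mathbf jk_l/N)(1+O(\epsilon))$. For a constant $C_1$ depending only on $c$, we obtain
$$|c-k_1/k_2|\le C_1\epsilon,\qquad0<|k_2|\le C_1\epsilon N.\tag{16}$$

Now let $c$ be a Liouville number and fix $\kappa\in(0,1)$. There are fractions with arbitrarily large denominators $Q$ whose distance $\zeta$ from $c$ satisfies $0<\zeta\le Q^{-1/\kappa}$. Every fraction with denominator at most $1/(2Q\zeta)$ is then at distance at least $\zeta$ from $c$. So (16) is impossible for
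$$\epsilon=\frac{\zeta}{2C_1},\qquad N=\Big\lfloor\frac1{Q\zeta^2}\Big\rfloor\ge\lfloor\zeta^{\kappa-2}\rfloor .$$
These values satisfy $\epsilon\ge N^{-1/(2-\kappa)}/C$. Taking $\kappa$ small proves the claim. ∎

### 3.4 Affected classes of agents

Call the agent *neutrally stable* if $A$ has no eigenvalues in the open RHP and its eigenvalues on the imaginary axis are simple.

**Theorem 3.7.** *The agent (2) admits a protocol that is robustly scalably stable over all directed graphs if and only if it is neutrally stable. In that case, a static protocol without communication works for all positive masses.*

*Proof.* Theorem 3.1 excludes multiple eigenvalues on the imaginary axis. If $A$ has an eigenvalue $s_0$ in the open RHP, then (P1) and (5) give $\chi(s_0,0)=0$. This contradicts (P2).

For sufficiency we use the design of Tuna (2008). Choose coordinates in which $A=\mathrm{diag}\{A_1,A_2\}$, with $A_1$ skew-symmetric and $A_2$ Hurwitz. Let $B_1$ and $\xi^{[1]}$ be the corresponding first blocks, and set $u=-(L\otimes B_1^T)\xi^{[1]}$.

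The masses replace $L$ by $M^{-1}L$, which is again a Laplacian with a connected spanning tree. So it suffices that $A_1-\lambda B_1B_1^T$ be Hurwitz for $\mathrm{Re}\,\lambda>0$. A unit eigenvector $y$ of this matrix has an eigenvalue with real part $-\mathrm{Re}\,\lambda\,|B_1^Ty|^2$, and stabilizability excludes $B_1^Ty=0$. Thus the first blocks reach consensus and $u\to0$, so the second blocks decay. ∎

Communication greatly enlarges the class of exactly known agents that can be coordinated at any scale. By Theorem 3.7, it does not enlarge the class at all once the masses are uncertain.

## 4. Scale fragility in platoons

Consider $N$ agents in a line behind a leader that is at rest, together with its controller. Each agent looks ahead, so that $L=I-Z$, where $Z$ is the nilpotent lower shift. Given a sequence of masses $m_1,m_2,\dots$, let $\gamma_N$ be the $\mathcal H_\infty$ norm from $f$ to $\xi$ for the first $N$ agents. We set $\gamma_N=\infty$ if this transfer matrix is unstable.

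**Theorem 4.1.** *Let $A$ be as in Theorem 3.1. For every protocol (3) and every $\epsilon\in(0,1)$, there is a periodic sequence of masses in $[1-\epsilon,1+\epsilon]$ such that*
$$\limsup_{N\to\infty}\frac1N\log\gamma_N>0 .$$

*Proof.* Suppose not, and consider any such sequence with period $Q$. The system is lower triangular, so $\gamma_N$ is nondecreasing. By assumption it is then finite and grows subexponentially.

Group the agents in blocks of $Q$. Then $V$ is block Toeplitz, with symbol
$$\mathbf V(s,\zeta)=\big(M+\ell(s,I-Z_\zeta)\big)^{-1}=\sum_{k\ge0}V_k(s)\zeta^k .$$
Here $M$ holds one period of the masses, and $Z_\zeta$ is the $Q\times Q$ lower shift with $\zeta$ added in the upper right corner. Since $(sI-A)P=B$, we have $\|V_k(s)\|\le C(1+|s|)\gamma_{Q(k+1)}$ in the RHP. Thus $\mathbf V$ is holomorphic on $\mathcal D=\{\mathrm{Re}\,s>0\}\times\{|\zeta|<1\}$.

First take $Q=1$ and the mass $1+\delta$, with $|\delta|\le\epsilon$. Then $\mathbf V=p/\chi_\delta$ at $\lambda=1-\zeta$. By coprimality, $\chi_\delta$ has no zeros on $\mathcal D$. Continuity of roots gives (P2) for the one-way ring. Each $V_kP$ is regular at $s_0$, so each $V_k$ vanishes to order at least $n$ there. Comparing coefficients in $p=\chi_\delta\sum_kV_k\zeta^k$ gives (P1).

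Lemma 3.5 now supplies a period $Q$ and masses in $[1-\epsilon,1+\epsilon]$ such that
$$F(s,\zeta)=\det\big(I+\Delta S(s,I-Z_\zeta)\big)$$
vanishes at $\zeta=1$ for some $s$ in the open RHP. By (P2), $F$ is holomorphic in $s$ and jointly continuous for $\mathrm{Re}\,s>0$ and $|\zeta|\le1$. Also, $F(s,1)\to\det M\neq0$ as $s\to\infty$. By Hurwitz's theorem, $F$ has a zero in $\mathcal D$. But by (6), the matrix in the determinant has the holomorphic inverse $I-\Delta\mathbf V$ on $\mathcal D$. This is a contradiction. ∎

## 5. Retrieving robust scalable stability

Theorem 3.1 relies on finite controller order and on long directed cycles. We now show that removing either one restores scalability for $n^{\text{th}}$ order integrators.

We allow a wider class of uncertainties. Let $x_i^{(n)}=u_i+f_i$, where for some constants $b_i$,
$$\|f_i\|_{L^2[0,t]}\le\epsilon\|u_i\|_{L^2[0,t]}+b_i\qquad\text{for all }t\ge0 .\tag{17}$$
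Uncertain masses correspond to $f_i=(m_i^{-1}-1)u_i$. Time-varying gains, sector nonlinearities and stable unmodeled dynamics of gain at most $\epsilon$ are also included. No controller can tolerate $\epsilon=1$, since $f=-u$ is then allowed.

### 5.1 Ensembles of serial consensus protocols

Let $\rho$ be a probability measure on an interval $[c_0,1]$ with $c_0>0$. For each $c$ in its support, agent $i$ stores a virtual offset $e_{c,i}$ and its first $n-1$ derivatives, continuously in $c$. Put $z_c=x+e_c$ and $\bar e=\int e_c\,d\rho$. The controller is
$$\begin{aligned}
u_c&=-\sum_{k=0}^{n-1}\binom nk(cL)^{n-k}z_c^{(k)},\qquad u=\int u_c\,d\rho,\\
e_c^{(n)}&=u_c-u-\sum_{k=0}^{n-1}\binom nk\bar e^{(k)} .
\end{aligned}\tag{18}$$
Each virtual position $z_c$ runs the serial consensus of Hansson and Tegling (2023) with gain $c$, and the agent applies the average input. The controller is linear, time-invariant and modular. It uses relative feedback over $n$ hops. If $\rho$ has finite support, it is a protocol of the form (3).

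Define
$$T_\rho(s,\lambda)=\int\Big[1-\Big(\frac s{s+c\lambda}\Big)^n\Big]d\rho(c).$$
For a strongly connected component $\mathcal C$ of the graph, let $L_{\mathcal C}$ be the corresponding principal submatrix of $L$. Let $\pi>0$ be a left null vector of the Laplacian of the subgraph induced on $\mathcal C$. We use the inner product $\langle x,y\rangle_\pi=\sum_i\pi_i\bar x_iy_i$ and its norm $\|\cdot\|_\pi$.

**Lemma 5.1.** *Let the graph have a connected spanning tree. Suppose that $\|T_\rho(s,L_{\mathcal C})\|_\pi\le\Theta$ for all components $\mathcal C$ and all $\mathrm{Re}\,s>0$, and that $\epsilon\Theta<1$. Then every solution under (18) that is defined for all $t\geq0$ and satisfies (17) reaches consensus.*

*Proof.* From (18),
$$\Big(\frac d{dt}+1\Big)^n\bar e=0,\qquad\Big(\frac d{dt}+cL\Big)^nz_c=f+\bar e^{(n)} .$$
Thus $\bar e$ and its derivatives decay exponentially.

Split $\mathbb R^N=\mathrm{span}\,\mathbf 1\oplus\mathrm{ran}\,L$. The components of $z_c,\dots,z_c^{(n-1)}$ in $\mathrm{ran}\,L$ form a system that is exponentially stable, uniformly in $c$. The input $u_c$ is a linear function of these components. It follows that
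$$u=-T_\rho(s,L)f+u^0,$$
where $u^0\in L^2$ and $T_\rho(\cdot,L)\in\mathcal H_\infty$.

Order the strongly connected components so that $L$ is block lower triangular. Then so is $T_\rho(s,L)$, with diagonal blocks $T_\rho(s,L_{\mathcal C})$. Suppose that $f\in L^2$ on all components before $\mathcal C$. Plancherel's theorem, causality and (17) give
$$\|u_{\mathcal C}\|_{L^2[0,t],\pi}\le\epsilon\Theta\,\|u_{\mathcal C}\|_{L^2[0,t],\pi}+\text{const}.$$
So $u_{\mathcal C}$ and $f_{\mathcal C}$ are in $L^2$. By induction, $f\in L^2$.

The disagreement in $z_c,\dots,z_c^{(n-1)}$ therefore tends to zero uniformly in $c$. The same then holds for $x=\int z_c\,d\rho-\bar e$ and its first $n-1$ derivatives. ∎

The next lemma is a numerical-range form of a classical eigenvalue bound (Kellogg and Stephens, 1978).

**Lemma 5.2.** *Suppose that all directed cycles have length at most $\Lambda$, where $\Lambda\ge2$. Then $\langle x,L_{\mathcal C}x\rangle_\pi$ lies in the sector $|\arg\lambda|\le(1/2-1/\Lambda)\pi$ for every complex $x$.*

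*Proof.* The matrix $L_{\mathcal C}$ is the Laplacian of the induced subgraph plus a nonnegative diagonal matrix. The flow $\pi_iw_{ij}$ on that subgraph is a circulation, hence a nonnegative combination of directed cycles. A cycle of length $k$ contributes the form $\sum_{i\in\mathbb Z_k}\bar x_i(x_i-x_{i+1})$. This is a nonnegative combination of the numbers $1-\zeta$ with $\zeta^k=1$, all of which lie in the sector. ∎

### 5.2 Relaxing the finite-order assumption

**Theorem 5.3.** *For every $n\ge1$ and $\epsilon<1$, there is a measure $\rho$ for which (18) achieves consensus under all uncertainties (17), over every weighted directed graph with a connected spanning tree.*

*Proof.* Write $c=e^{-t}$, and let $t\in[0,W]$ have the probability density
$$g(t)=\kappa_nW^{-2n-1}t^n(W-t)^n,\qquad\kappa_n=\frac{(2n+1)!}{(n!)^2}.$$
We claim that
$$|T_\rho(s,\lambda)|\le1+O(1/W)\qquad\text{uniformly for }\mathrm{Re}\,s>0,\ \mathrm{Re}\,\lambda\ge0 .\tag{19}$$

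For $\lambda=0$ we have $T_\rho=0$. Otherwise let $v=\lambda/s$ and $\theta=\arg v\in(-\pi,\pi)$. By symmetry, assume $\theta\ge0$. Then
$$T_\rho=\int_0^Wg(t)\,\psi(e^{-t}v)\,dt,\qquad\psi(y)=1-(1+y)^{-n}.$$
The integrand is holomorphic for $0\le\mathrm{Im}\,t\le\theta$. We may therefore move the path to $0\to\mathbf j\theta\to W+\mathbf j\theta\to W$.

On the horizontal segment, $e^{-t}v>0$, so $0\le\psi\le1$. Its contribution is at most
$$\kappa_n\int_0^1(y+\pi/W)^n(1-y+\pi/W)^n\,dy=1+O(1/W).$$

On a vertical segment at height $y$, the argument of $e^{-t}v$ lies in $[0,\pi-y]$. Hence $|1+e^{-t}v|\ge y/\pi$ and $|\psi|\le2(\pi/y)^n$. There we also have $|g|\le\kappa_nW^{-2n-1}y^n(W+\pi)^n$. The two vertical segments thus contribute $O(W^{-n-1})$. This proves (19).

We now use the half-plane form of von Neumann's (1951) inequality. If the numerical range of a matrix $X$ lies in the closed RHP, and $F$ is holomorphic near the closed RHP with $|F|\le\Theta$ on it, then $\|F(X)\|\le\Theta$. By Lemma 5.2, this applies to $X=L_{\mathcal C}$ and $F=T_\rho(s,\cdot)$. So
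$$\|T_\rho(s,L_{\mathcal C})\|_\pi\le1+O(1/W)$$
for every graph. Choose $W$ large and apply Lemma 5.1. ∎

The continuum of gains spreads the isolated wave speeds of Lemma 3.4 into a smooth distribution, which removes the resonance. Landau damping removes beam instabilities in plasmas in an analogous way.

### 5.3 Impact of cycle length

Families closed under taking subgraphs arise when agents may leave and individual links may fail. For such families we obtain a zero–one law.

**Theorem 5.4.** *Let $n\ge2$, and let $\mathcal F$ be a family of directed graphs with unit weights that is closed under taking subgraphs.*

1. *If the directed cycles in $\mathcal F$ have unbounded length, no protocol (3) has a positive margin in $\mathcal F$.*
2. *If they have bounded length, then for every $\epsilon<1$ some protocol (3) has margin $\epsilon$ in $\mathcal F$.*

*The second statement holds for arbitrary weights and for all uncertainties (17).*

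*Proof.* In the first case, $\mathcal F$ contains infinitely many one-way rings, and Theorem 3.1 applies.

In the second case, let $\Lambda\ge2$ bound the cycle lengths and put $\kappa=1/\sin(\pi/\Lambda)$. For $\mathrm{Re}\,s>0$ and $\|x\|_\pi=1$, Lemma 5.2 gives
$$\|(sI+cL_{\mathcal C})x\|_\pi\ge|s+c\langle x,L_{\mathcal C}x\rangle_\pi|\ge|s|/\kappa .$$
So $R=s(sI+e^{-t}L_{\mathcal C})^{-1}$ satisfies $\|R\|_\pi\le\kappa$. Since $\partial_tR=R(I-R)$, we get $\|\partial_tR^n\|_\pi\le n\kappa^n(1+\kappa)$.

Take $\rho$ from the proof of Theorem 5.3, and round $t$ to a finite grid of mesh $\tau$. This changes $T_\rho(s,L_{\mathcal C})$ by at most $\tau n\kappa^n(1+\kappa)$ in norm, uniformly in $s$ and in the graph. For small $\tau$, Lemma 5.1 still applies, and the rounded measure defines a protocol of finite order. ∎

## 6. Discussion

Scale fragility on directed networks is not specific to the standard consensus algorithm. Among modular linear time-invariant designs of finite order, communication removes it only for exactly known agents. By Theorem 3.1, a mass tolerance $\epsilon$ limits the size of a directed ring to $O(\epsilon^{-2})$, with a constant that depends on the protocol.

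### 6.1 Implications for distributed integral control

The proof uses the multiple eigenvalue of $A$ only through (P1), that is, through a multiple zero of the sensitivity. The same zero is needed for first-order agents to reject arbitrary constant disturbances by distributed integral action with relative feedback. Lemma 3.5 therefore limits such controllers as well.

### 6.2 Scope and open questions

The negative results concern time-invariant linear controllers that are identical across agents and use relative feedback. They do not cover absolute feedback, re-tuning with $N$, or time-varying and adaptive designs. They are also worst-case results, since the masses (7) are matched to the protocol.

Two questions remain open. The first is which protocols tolerate independent random masses with high probability. The second is to characterize the graph families, not necessarily closed under subgraphs, that admit a robustly scalable protocol of finite order.
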